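\documentclass[preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\rL}{\rho_{\Lambda}}
\newcommand{\rD}{\rho_{\rm D}}
\newcommand{\ew}{\epsilon_w}

\begin{document}

\begin{center}
{\Large \bf Braided Brans-Dicke gravity: from a self-tuned Higgs vacuum\\ to exact running vacuum}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\bigskip
Electroweak symmetry breaking induces a vacuum energy far above the observed one. It has been proposed that generalized Brans-Dicke gravity can select the Higgs potential and make this energy harmless. However, the known solutions have a decaying Higgs field, need a small additive constant, and have not been shown to be stable. We remove these drawbacks with a cubic Horndeski interaction of the Brans-Dicke field. In an explicit model, the radiation and matter epochs are local nonlinear attractors on which the vacuum energy cancels, the Higgs field settles in the broken phase, and there are no ghosts or gradient instabilities. The expansion law is independent of the vacuum energy if and only if the Higgs self-interaction is quartic. We then construct kinetic functions for which the running vacuum law holds through radiation, matter and acceleration, with an arbitrarily small running parameter. This history is exact when the Planck mass is fixed, and it is linearly stable. The observed dark energy scale remains an input.

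\section{Higgs vacuum energy and its dynamical cancellation}

The observed vacuum energy density is of order $10^{-47}$ GeV$^4$. The Higgs potential, with $M_H\simeq125$ GeV and $v\simeq246$ GeV, has a depth $M_H^2v^2/8\sim10^8$ GeV$^4$. General Relativity (GR) reconciles these figures only if an additive constant $\rL$ is adjusted to 55 digits. Fields that settle in a translation invariant vacuum do not remove the need for this adjustment\,\cite{Weinberg}.

Sol\`a Peracaula\,\cite{Sola18}, building on \cite{SKK}, sought a way out in Brans-Dicke (BD) gravity\,\cite{BD}. He coupled the BD-field $\psi$ to a scalar $\phi$ through $\eta\psi\phi^2$, and coupled $\phi$ derivatively to the Einstein tensor. Power-law solutions then require a Higgs-like potential, which leaves no trace in the Hubble rate $H$. At late times the theory approximately mimics the running vacuum model (RVM)\,\cite{RVM}. But on these solutions $\phi\propto1/t$, so it never reaches a constant expectation value. Moreover, $\rL$ must still be chosen small, and stability was left open.

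The wider literature supplies parts of a remedy. A diverging kinetic term can stall a field at the zero of its potential\,\cite{Rubakov,HW,MR}. In \cite{Rubakov,MR} the universe has to be reheated afterwards. Hebecker and Wetterich\,\cite{HW} found a solution that tracks dust, using three scalars, and checked its stability numerically. Brax and Valageas\,\cite{BV} recovered radiation and matter epochs with two scalars. The Fab Four\,\cite{Fab4} screen matter together with the vacuum, and so does the tadpole model of \cite{AB}. A recent vector model\,\cite{Tian} does not return to a hot Big Bang.

Closest to our setting are the well-tempered models\,\cite{AL,Emond} and the minimal model of Khan and Taylor\,\cite{KT}, in which a linear potential absorbs $\rL$. Their attractor is the final de Sitter state, and the fluid epochs are transients. In \cite{KT}, for example, the matter epoch requires the cancellation to be in place initially. The examples of \cite{AL,KT} also eventually leave the region of gradient stability.

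A fluid epoch is where the tuning is most severe, since in GR any leftover vacuum energy grows as $a^4$ relative to radiation. We shall construct solutions on which it \emph{decays} relative to radiation and to dust. To our knowledge, this is the first proof of that property with one self-tuning scalar, luminal gravitational waves, and no ghost or gradient instability.

\section{Braided Brans-Dicke action and field equations}

We keep the BD-Higgs coupling of \cite{Sola18} and replace the coupling to the Einstein tensor by kinetic braiding\,\cite{KGB}. Assume that the surfaces of constant $\psi$ are spacelike, with future-directed unit normal $n^\mu$. Set $y=n^\mu\partial_\mu\psi$ and $\theta=\nabla_\mu n^\mu$. The action is
\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\left\{\psi\left[\frac R2+K(y)+B(y)\theta\right]-\frac{\omega}{2\psi}(\partial\psi)^2-\frac12(\partial\phi)^2-U\right\}+S_m\,,
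\end{equation}
where $U=V(\phi)-\eta\psi\phi^2+\rL$ and $\eta>0$. The self-interaction $V$ is not yet specified, and $S_m$ describes a conserved fluid with density $\rho$ and pressure $p$.

Since $\partial_\mu\psi=-yn_\mu$, integration by parts turns $\psi B\theta$ into $-G_3\Box\psi+y^2G_{3\psi}-yB$, where $yG_{3y}=\psi B_y$ and subscripts denote derivatives. The theory is therefore of cubic Horndeski type. Its field equations are of second order and its gravitational waves are luminal.

For $H\ll M_H$ the field $\phi$ follows a nondegenerate minimum $\phi(\psi)\neq0$ of $U$. We integrate it out at tree level, dropping higher-derivative terms suppressed by $H^2/M_H^2$. All field equations below refer to this effective theory. Its potential $W(\psi)=U(\phi(\psi),\psi)$ is determined by
\begin{equation}\label{min}
V_\phi=2\eta\psi\phi\,,\qquad W_\psi=-\eta\phi^2\,.
\end{equation}
In the flat FLRW metric $y=\dot\psi$ and $\theta=3H$, and the Lagrangian is
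\begin{equation}
L=a^3\left[-3\psi H^2-3Hy+\tfrac12Zy^2+\psi(K+3HB)-W-\rho\right],
\end{equation}
with $Z=\omega/\psi+(d\phi/d\psi)^2$. Define $J=K_y+3HB_y$ and $\Pi=\psi J-3H+Zy$. The Hamiltonian constraint, the $\psi$ equation, and the $a$ equation combined with the constraint read
\begin{align}
3\psi H^2+3Hy-\tfrac12Zy^2&=\rho+W+\psi(yJ-K)\,,\label{F1}\\
\dot\Pi+3H\Pi&=-W_\psi-3H^2+K+3HB+\tfrac12Z_\psi y^2\,,\label{F2}\\
\frac{d}{dt}\left[\psi(2H-B)+y\right]&=-(\rho+p)-y\Pi\,.\label{F3}
\end{align}
Note that $\rL$ appears only in the constraint.

Let $\psi_*>0$ be a zero of $W$, and put
\begin{equation}\label{mudelta}
\phi_*=\phi(\psi_*)\,,\qquad \mu=\frac{\eta\phi_*^2}{\psi_*}\,,\qquad \delta=\frac{H^2}{\mu\psi_*}\,,\qquad G=\frac1{8\pi\psi_*}\,.
\end{equation}
We shall study the regime $K\sim H^2$, $B\sim H$, $J\sim\mu/H$, $y\sim H^3/\mu$ and $\psi-\psi_*\sim H^2/\mu$. Up to relative corrections ${\cal O}(\delta)$, Eqs.\,(\ref{F1})--(\ref{F3}) then become
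\begin{align}
3H^2&=\rho/\psi_*+yJ-K-\mu(\psi-\psi_*)\,,\label{R1}\\
\dot J+3HJ&=\mu\,,\label{R2}\\
2\dot H-\dot B&=-(\rho+p)/\psi_*-yJ\,.\label{R3}
\end{align}
Equation (\ref{R1}) is a first integral of the other two and serves only to fix $\psi$.

These limiting equations are \emph{exact} for a variant with fixed Planck mass,
\begin{equation}\label{tadpole}
S=\int d^4x\sqrt{-g}\left\{M_P^2\left[\frac R2+K(y)+B(y)\theta+\mu\chi\right]-\rL\right\}+S_m\,,
\end{equation}
where $y$ and $\theta$ are now built from the scalar $\chi$. One replaces $\psi_*$ by $M_P^2$ and $\psi-\psi_*$ by $\chi-\rL/(\mu M_P^2)$. This is the class of actions used in \cite{AL,KT}, and in it $\rL$ may have any size and sign.

For inhomogeneous perturbations we use the criteria of Bellini and Sawicki\,\cite{BS}, their Eq.\,(3.13). Let a prime denote $d/d\ln a$, and set
\begin{equation}\label{alphas}
\epsilon=-\frac{H'}H\,,\quad m=\frac{\rho+p}{\psi_*H^2}\,,\quad \alpha_B=\frac{yB_y}{H}\,,\quad \alpha_K=\frac{y^2(K_{yy}+3HB_{yy})}{H^2}\,.
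\end{equation}
At $\delta=0$, and for $\alpha_B\ne2$, ghosts and gradient instabilities are absent when
\begin{equation}\label{health}
D\equiv\alpha_K+\tfrac32\alpha_B^2>0\,,\qquad Dc_s^2=(2-\alpha_B)\left(\epsilon+\tfrac12\alpha_B\right)+\alpha_B'-m>0\,.
\end{equation}
The determinant of (\ref{R2})--(\ref{R3}) with respect to $(\dot y,\dot H)$ is proportional to $D$. Thus $D>0$ also makes the background equations regular.

\section{A harmless Higgs as an attractor}\label{sec:attr}

Let us require that $K$ and $B$ contain no mass scale. Since $y$ has mass dimension three, this leaves
\begin{equation}\label{KB}
K=\tfrac32ru^2\,,\qquad B=-ru\,,\qquad u=(\zeta y)^{1/3}>0\,,
\end{equation}
with dimensionless $r$ and $\zeta$. We take $r\zeta>0$. After a field redefinition, the limiting theory falls in the general class of Lagrangians with scaling solutions\,\cite{FKNT}. Its additional property is that it absorbs $\rL$.

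Consider a fluid with constant $w=p/\rho\in[0,1)$, and write $\ew=\frac32(1+w)$. Introduce
\begin{equation}
\kappa=\frac{r\zeta}{\mu}\,,\qquad x=1-\frac Hu\,,\qquad \tau=\frac J\mu\,,\qquad s=\frac{(\rho+p)\tau^2}{\psi_*}\,.
\end{equation}
From (\ref{KB}) we have $yJ=ru(u-H)$. Hence $u\tau=\kappa x$ and $yJ\tau^2=r\kappa^2x^3$, and
\begin{equation}
q\equiv H\tau=\kappa x(1-x)\,,\qquad P\equiv(2H-B)\tau=\kappa x(2+r-2x)\,.
\end{equation}
Equation (\ref{R2}) says $\dot\tau=1-3q$. In the time variable $d\sigma=dt/\tau$, Eq.\,(\ref{R3}) and fluid conservation give
\begin{equation}\label{plane}
\frac{dP}{d\sigma}=F-s\,,\qquad \frac{d\ln s}{d\sigma}=2\left[1-(3+\ew)q\right],\qquad F\equiv P(1-3q)-r\kappa^2x^3\,.
\end{equation}
The identity $Pq_x+r\kappa^2x^2=qP_x$ is verified by expanding both sides. It gives the first of the relations
\begin{equation}\label{key}
\frac{dF}{dP}=1-6q\,,\qquad \frac{dq}{dP}=\frac{1-2x}{2+r-4x}\,.
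\end{equation}

A fixed point containing fluid satisfies
\begin{equation}\label{fixed}
q_*=\kappa x_*(1-x_*)=\frac1{3+\ew}\,,\qquad s_*=F(x_*)\,.
\end{equation}
There $\tau\propto t$ and $\epsilon=\ew$, which is the GR power law for the given fluid. Writing $s_*=2\ew\Omega q_*^2$, we obtain
\begin{equation}\label{Omega}
\Omega\equiv\frac{\rho}{3\psi_*H^2}=1-\frac{r\,[(1+\ew)x_*-\ew]}{2\ew(1-x_*)^2}\,.
\end{equation}
Equations (\ref{alphas}) give $\alpha_B=-r/[3(1-x)]$ and $\alpha_K=r(1-2x)/[3(1-x)^2]$. At the fixed point, (\ref{health}) becomes
\begin{equation}\label{Dcs}
D=\frac{r(2+r-4x_*)}{6(1-x_*)^2}\,,\qquad c_s^2=\frac{(8+4\ew)x_*-2-4\ew-r/3}{2+r-4x_*}\,.
\end{equation}
We now impose the open conditions
\begin{equation}\label{cond}
x_*\ \text{lies strictly between}\ \tfrac12\ \text{and}\ \tfrac{2+r}4\,,\qquad \Omega>0\,,\qquad c_s^2>0\,.
\end{equation}
The first one gives $D>0$ and $dq/dP<0$ together, for either sign of $r$. It amounts to $-\frac32\alpha_B^2<\alpha_K<0$. This window closes when the braiding vanishes, which explains why $B$ is needed.

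To prove attraction, let ${\cal I}$ be the interval of $x$ around $x_*$ on which $dq/dP<0$ and $q>1/6$. It is nonempty because $\ew<3$. On the strip $x\in{\cal I}$, $s>0$, define
\begin{equation}
{\cal E}=s-s_*-s_*\ln\frac s{s_*}+2(3+\ew)\int_{P_*}^{P}(q_*-q)\,dP\,.
\end{equation}
This function is positive away from the fixed point, and (\ref{plane}) gives
\begin{equation}
\frac{d{\cal E}}{d\sigma}=2(3+\ew)(q_*-q)(F-s_*)\le0\,.
\end{equation}
Indeed, by (\ref{key}), $q_*-q$ has the sign of $P-P_*$ and $F-s_*$ has the opposite sign. The derivative vanishes only at $x=x_*$, and an orbit can stay there only if $s=s_*$. By LaSalle's principle, every closed level curve of ${\cal E}$ in the strip encloses orbits that converge to the fixed point.

Linearizing (\ref{plane}), with $d\ln a=q\,d\sigma$, gives modes $a^z$ that obey
\begin{equation}\label{char}
z^2+(3-\ew)z+4\ew(3+\ew)\,\Omega\left|\frac{dq}{dP}\right|_*=0\,.
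\end{equation}
Both roots have negative real part.

It remains to restore the terms dropped from (\ref{F1})--(\ref{F3}). Put $Y=\mu(\psi-\psi_*)/H^2$. Then
\begin{equation}
\frac{\psi}{\psi_*}=1+\delta\,Y\,,\qquad \frac{y}{\psi_*H}=\frac{r\,\delta}{\kappa(1-x)^3}\,,\qquad \frac{W}{\psi_*H^2}=-Y+{\cal O}(\delta)\,.
\end{equation}
The full equations, made dimensionless, are therefore smooth in $(x,s,Y,\delta)$ at $\delta=0$. By the implicit function theorem, the constraint determines $Y$ as a smooth function of $(x,s,\delta)$. Since $D\neq0$, the other two equations can be solved for $\dot H$ and $\dot y$.

We thus get a smooth autonomous system in $(x,s,\delta)$. It reduces to (\ref{plane}) at $\delta=0$, and its third equation is $\delta'=-2\epsilon\,\delta$. The Jacobian at $(x_*,s_*,0)$ is block triangular, with the two eigenvalues (\ref{char}) and a third equal to $-2\ew$. The point is a sink. The strict inequalities (\ref{health}) persist near it by continuity. We have shown the following.

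\textit{Under conditions (\ref{cond}), the full equations (\ref{F1})--(\ref{F3}) have an open set of solutions, free of ghosts and gradient instabilities, along which}
\begin{equation}
\psi\to\psi_*\,,\qquad \phi\to\phi_*\neq0\,,\qquad W\to0\,,\qquad Ht\to\frac{2}{3(1+w)}\,,\qquad \frac{\rho}{3\psi H^2}\to\Omega\,.
\end{equation}

Weinberg's theorem does not apply, because $J$ diverges as $y\to0$. The limiting constant configuration is not itself a solution.

The same couplings can satisfy (\ref{cond}) for radiation and for dust. Equations (\ref{fixed})--(\ref{Dcs}) give, for instance:
\begin{center}
\begin{tabular}{c|ccc|ccc}
 & \multicolumn{3}{c|}{radiation} & \multicolumn{3}{c}{dust}\\
$(\kappa,\,r)$ & $x_*$ & $\Omega$ & $c_s^2$ & $x_*$ & $\Omega$ & $c_s^2$\\ \hline
$(20/21,\ 8/5)$ & $7/10$ & $5/9$ & $5/6$ & $\frac12+\sqrt{1/60}$ & $0.72$ & $0.25$\\
$(25/27,\ 1)$ & $\frac12+\sqrt{17/500}$ & $0.87$ & $2.35$ & $3/5$ & $1$ & $1/9$
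\end{tabular}
\end{center}
The first choice is subluminal in both epochs. The second has the Einstein-de Sitter solution as its matter attractor. In all four cases the roots of (\ref{char}) are complex, so deviations decay as $a^{-1/2}$ in radiation and as $a^{-3/4}$ in dust.

We can now determine $V$. The attractor has the right power of $t$ for any $V$, but its Friedmann equation $H^2=8\pi G\rho/(3\Omega)$ may still depend on $\rL$ through $\kappa$. Let $\rL$ range over an interval in which (\ref{cond}) holds. By (\ref{min}), $\psi_*$ and $\phi_*$ then range over intervals as well.

Now $\Omega$ is a nonconstant rational function of $x_*$, and $x_*$ is strictly monotonic in $\kappa$. Hence $\Omega$ is independent of $\rL$ if and only if $\kappa=r\zeta\psi_*/(\eta\phi_*^2)$ is. This means that $\phi_*^2/\psi_*$ is a positive constant, which we call $\eta/(2\lambda)$. Equation (\ref{min}) then reads $V_\phi=4\lambda\phi^3$. The converse is immediate.

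\textit{The Friedmann equation on the attractor is independent of the vacuum energy if and only if $V=\lambda\phi^4+{\rm const}$ on the range of $\phi$ concerned. Absorbing the constant in $\rL$, we then have, for every $\rL>0$,}
\begin{equation}\label{higgs}
U\ \longrightarrow\ \lambda\left(\phi^2-v^2\right)^2\,,\qquad v^2=\frac{\eta\psi_*}{2\lambda}\,,\qquad \lambda v^4=\rL\,.
\end{equation}

A potential in which a dilaton supplies the Higgs mass is familiar from scale invariant models\,\cite{SZ}, where the height of the minimum is set to zero by hand. Here that height is zero as a result of the evolution. For this potential $\mu=\eta^2/(2\lambda)$ and $\delta=\psi_*H^2/(2\rL)$. With the measured Higgs parameters, $\delta\sim10^{-20}$ at nucleosynthesis and $\delta\sim10^{-55}$ today. The fractional variation of $G$ and $v$ is of the same order.

\section{Cosmic history and exact running vacuum}\label{sec:rvm}

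The functions (\ref{KB}) treat one fluid at a time and do not provide a transition to acceleration. We now allow general $K$ and $B$, and work with (\ref{R1})--(\ref{R3}). The results of this section are exact for the action (\ref{tadpole}), and hold for (\ref{action}) at leading order in $\delta$. Reconstructing a cubic Horndeski Lagrangian from a history is a known technique\,\cite{BVega}. The task is to do so while keeping $\alpha_K$ in the window found above.

Let $\rho$ be the sum of conserved radiation and dust. Fix $H_\infty>0$ and $0<\nu\le1/10$. We ask for the history
\begin{equation}\label{rvm}
H^2=\frac{8\pi G}{3}\left(\rho+\rD\right),\qquad \rD(H)=\frac{3}{8\pi G}\left[(1-\nu)H_\infty^2+\nu H^2\right].
\end{equation}
This is the RVM law, obtained approximately in \cite{Sola18}, but now with conserved matter. It tends to $\Lambda$CDM as $\nu\to0$.

The quantity $\ew=\frac32(1+p/\rho)$ now decreases from $2$ to $3/2$. With $f=1-H_\infty^2/H^2$, Eq.\,(\ref{rvm}) gives
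\begin{equation}\label{bg}
\epsilon=\ew f\,,\quad f'=-2\epsilon(1-f)\,,\quad \frac{\epsilon'}{\epsilon}=\frac{\ew'}{\ew}-2\ew+2\epsilon\,,\quad m=2(1-\nu)\epsilon\,.
\end{equation}
We solve (\ref{R2}) by $J=\mu a^{-3}\int_0^ta^3dt$. Its growth rate $\gamma=J'/J=\mu/(HJ)-3$ tends to $2$ as $a\to0$, and it obeys
\begin{equation}\label{gamma}
\gamma'=(3+\gamma)(\epsilon-\gamma)\,.
\end{equation}
Since $\epsilon'<0$, integrating $(\gamma-\epsilon)'=-(3+\gamma)(\gamma-\epsilon)-\epsilon'$ from $a=0$ gives $\gamma\ge\epsilon$. Then $\gamma'\le0$, and so $0<\epsilon\le\gamma\le2$.

Next put $c=\nu f$ and define
\begin{equation}\label{Gamma}
\Gamma=3\epsilon-3-\frac{\epsilon'}\epsilon+\frac{3c\epsilon}{\gamma}+\frac{c'}{1-c}
=\epsilon+(2\ew-3)-\frac{\ew'}{\ew}+\frac{3c\epsilon}\gamma+\frac{c'}{1-c}\,.
\end{equation}
In the second form only the last term is negative. It is at least $-2\nu\epsilon$, because $1-c\ge1-f$. Thus $\Gamma\ge(1-2\nu)\epsilon$. Also $\Gamma={\cal O}(1/a)$ at large $a$.

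Let $\alpha$ solve $\alpha'=\Gamma\alpha-2\nu\epsilon$ with $\alpha\to\nu$ as $a\to\infty$. In terms of $N=\ln a$,
\begin{equation}\label{alpha}
\alpha(N)=\nu\,e^{-\int_N^\infty\Gamma}+2\nu\int_N^\infty\epsilon(\tilde N)\,e^{-\int_N^{\tilde N}\Gamma}\,d\tilde N\,,\qquad 0<\alpha\le\frac{2\nu}{1-2\nu}\le\frac{5\nu}2\,.
\end{equation}
The bound follows from $\epsilon\le\Gamma/(1-2\nu)$. Finally, set
\begin{equation}\label{jy}
j=-\frac{3(1-c)\alpha\epsilon}{\gamma}<0\,,\qquad y=\frac{jH^2}{J}\,.
\end{equation}
The decay rate of $y$ is $k\equiv-y'/y=\gamma+2\epsilon-j'/j$. Using (\ref{gamma}) and (\ref{Gamma}), it equals $\Gamma-\alpha'/\alpha+3(1-c)\epsilon/\gamma$. Therefore
\begin{equation}\label{k}
\alpha k=2\nu\epsilon-j>0\,.
\end{equation}
It follows that $y$ is strictly monotonic, and we may \emph{define} the functions in the action, on the range of $y$ traversed, by
\begin{equation}\label{design}
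B_y=\frac{\alpha H}{y}\,,\qquad K_y=J-3HB_y\,.
\end{equation}
The constant $\rL$ has played no part in this definition.

Equation (\ref{R2}) holds by construction. Since $\dot B=-\alpha kH^2$, Eq.\,(\ref{R3}) reads $-2\epsilon+\alpha k=-m-j$, which is (\ref{k}). The constraint (\ref{R1}) then fixes the field. So (\ref{rvm}) is a solution, whatever the value of $\rL$.

Let us check (\ref{health}). We have $\alpha_B=\alpha$. Differentiating $J=K_y+3HB_y$ along the solution gives
\begin{equation}\label{jgamma}
j\gamma=-\alpha_Kk-3\alpha\epsilon\,,\qquad\text{so that}\qquad \alpha_K=-\frac{3c\,\alpha\epsilon}{k}<0\,.
\end{equation}
With (\ref{k}) and the equation for $\alpha$, we find at all times
\begin{align}
D&=\frac{3\alpha}{2k}\left[2(\nu-c)\epsilon-j\right]>0\,,\label{Dpos}\\
Dc_s^2&=\alpha\left(1-\epsilon-\frac\alpha2+\Gamma\right)\ge\alpha\left(1-\frac{21}4\nu\right)\ge\frac{19}{40}\,\alpha>0\,.\label{cspos}
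\end{align}
The quasi-static gravitational coupling of dust in this class of theories is $G_{\rm eff}/G=1+\alpha_B^2/(2Dc_s^2)$\,\cite{BS,PS}. Equations (\ref{alpha}) and (\ref{cspos}) then give $1<G_{\rm eff}/G<1+3\nu$.

Consider now homogeneous perturbations with the same $\rho(a)$. They include the effect of any initial mismatch between the field and the vacuum energy. Since $J$ is increasing, we compare solutions at equal $J$ and denote differences by $\Delta$. Put $\ell=\Delta\ln a$ and $b=\Delta(2H-B)/H$. The condition $\Delta J=0$ reads $\alpha_K\Delta\ln y+3\alpha\Delta\ln H=0$, while $b=2\Delta\ln H-\alpha\Delta\ln y$. Hence
\begin{equation}\label{dHdy}
\Delta\ln H=\frac{\alpha_K}{2D}\,b\,,\qquad \Delta\ln y=-\frac{3\alpha}{2D}\,b\,.
\end{equation}
With $J$ as the independent variable, the evolution equations are
\begin{equation}
\frac{d\ln a}{dJ}=\frac{H}{\mu-3HJ}\,,\qquad \frac{d(2H-B)}{dJ}=-\frac{(\rho+p)/\psi_*+yJ}{\mu-3HJ}\,.
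\end{equation}
Note that $\Delta\ln(\mu-3HJ)=-(3/\gamma)\Delta\ln H$. Let $\beta=-(\rho+p)'/(\rho+p)$, which lies in $[3,4]$. Linearization gives
\begin{equation}
\ell'=\left(1+\frac3\gamma\right)\Delta\ln H\,,\qquad b'=\epsilon b+\beta m\ell-j\,\Delta\ln y-\frac{3(m+j)}{\gamma}\,\Delta\ln H\,.
\end{equation}
From (\ref{jgamma}) and $m+j=2\epsilon-\alpha k$ we have $(m+j)\alpha_K-\alpha j\gamma=2\epsilon D$. Inserting (\ref{dHdy}), the system becomes
\begin{equation}\label{osc}
\ell'=-Ab\,,\qquad b'=-\epsilon\left(\frac3\gamma-1\right)b+\beta m\,\ell\,,\qquad A=\frac{(3+\gamma)c}{2(\nu-c)\gamma+3(1-c)\alpha}\,.
\end{equation}
This is a damped oscillator, since $A>0$ and $\gamma\le2$.

As $a\to0$ we have $\epsilon,\gamma\to2$, $\Gamma\to3+3\nu$ and $\alpha\to4\nu/(3+3\nu)$, all with errors ${\cal O}(a)$. The limiting exponents of (\ref{osc}) obey $z^2+z+20(1+\nu)=0$. They are distinct and have real part $-1/2$. The errors are integrable in $N$, so Gronwall's inequality gives decay as $a^{-1/2}$ up to the present time $a=1$, with a constant independent of the initial time.

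For $a\ge1$, both $A$ and $m$ are ${\cal O}(a^{-3})$, and the diagonal term in (\ref{osc}) is negative. A second use of Gronwall's inequality shows that $(\ell,b)$ stays bounded. For initial data at $a_i\le1$, therefore,
\begin{equation}\label{bound}
\|(\ell,b)(a)\|\le C\left(\frac{a_i}{\min(a,1)}\right)^{1/2}\|(\ell,b)(a_i)\|\qquad(a\ge a_i)\,,
\end{equation}
where $C$ depends on the chosen history but not on $a_i$ or $\rL$.

At equal $a$, the perturbation of $\ln H$ is $-\gamma Ab/(3+\gamma)+\epsilon\ell$. It obeys a bound of the same form and tends to zero in the future. The perturbation of $\ln|y|$ is $-3\alpha b/(2D)+k\ell$, and its coefficients are bounded too. Indeed, $\alpha$ has positive limits at both ends, and (\ref{jy}), (\ref{k}) and (\ref{Dpos}) give
\begin{equation}
\frac{3\alpha}{2D}\le\frac{k}{|j|}=\frac1\alpha\left[1+\frac{2\nu\gamma}{3(1-c)\alpha}\right].
\end{equation}
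Thus the perturbation never drives $y$ towards the singular value $y=0$ faster than the background does. Collecting these results:

\textit{For every $0<\nu\le1/10$ there are functions $K$ and $B$, independent of $\rL$, for which (\ref{rvm}) solves (\ref{R1})--(\ref{R3}) from the radiation epoch to the de Sitter future. The solution has no ghost or gradient instability at any time, is linearly stable in the sense of (\ref{bound}), and satisfies $G<G_{\rm eff}<(1+3\nu)G$.}

The effective dark energy is quintessence-like, with equation of state
\begin{equation}
w_{\rm D}=-1+\frac{2\nu\epsilon H^2}{3\left[(1-\nu)H_\infty^2+\nu H^2\right]}\,.
\end{equation}
In the far past $k\to6$, so that $K\propto|y|^{2/3}$ and $B\propto|y|^{1/3}$. The construction therefore starts from the model (\ref{KB}), with a small negative $r$.

\section{Discussion}

The two constructions are complementary. The first is explicit and has a nonlinear stability proof, but its examples differ from GR by order unity and are not offered as fits to data. The second comes as close as desired to $\Lambda$CDM, in both the expansion and the sub-horizon growth. Its functions, however, encode $H_\infty$ and the scale of matter-radiation equality. It separates the observed acceleration from $\rL$ without explaining its size.

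Some adjustment remains. For $r=8/5$, conditions (\ref{cond}) hold in both epochs for $0.94\le\kappa\le1$, and they fail not far outside this range. In the BD model $\rL$ is the only scale and fixes $v$ and the Planck mass together. Corrections to $\eta^2/\lambda$ are tolerated only while $\kappa$ stays in its window. In the variant (\ref{tadpole}), neither $\kappa$ nor $M_P$ depends on the vacuum energy. As in \cite{Sola18}, the smallness of $\eta$ is an input.

Our stability results are local. The vacuum energy must initially be cancelled to within a finite fraction of the fluid density at that time, after which the dynamics supplies the remaining digits. In Sec.\,\ref{sec:rvm} we have proved only linear stability. Since $D={\cal O}(\nu^2)$ there, we expect the basin of attraction to shrink with $\nu$. The scalar sound speed on that branch is superluminal.

We have not followed the electroweak transition itself, where $\delta$ is of order one. Nor have we studied solar system solutions, or the strong coupling scale and radiative stability of the nonanalytic kinetic terms. These questions must be settled before the mechanism can be regarded as a solution of the cosmological constant problem.

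\section{Conclusions}

Braided BD gravity makes the harmless Higgs of \cite{Sola18} a stable outcome of the cosmic evolution. The radiation and matter epochs are attractors on which the Higgs field reaches a constant expectation value and the vacuum energy cancels. For the scale-free kinetic terms, independence of the expansion law from that energy selects the quartic potential. With suitably reconstructed kinetic terms, the same mechanism sustains a running vacuum history arbitrarily close to $\Lambda$CDM, free of ghosts and gradient instabilities at all times. Along it, a leftover vacuum energy is damped, whereas in GR it would come to dominate.

\end{document}
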